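\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Pb}{\operatorname{Pb}}
\newcommand{\pb}{\operatorname{pb}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title{A short proof of the homotopical description of the Poisson bracket invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ganor showed that the Poisson bracket invariant of a tuple of compact sets in a
symplectic manifold is determined by the union of the sets and a homotopy class of
maps from that union to the circle. We derive his theorem, and with it the identity
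$\pb_4=2\pb_3$, from one explicit formula in polar coordinates.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold, compact or not. Buhovsky, Entov and
Polterovich \cite{BEP} asked how small the uniform norm $\|\{F,G\}\|$ of a Poisson
bracket can be when $F,G\in C_c^\infty(M)$ are constrained on given compact sets.
Their invariants are
\begin{align*}
\pb_3(X,Y,Z)&=\inf\bigl\{\|\{F,G\}\| : F|_X\le0,\ G|_Y\le0,\ (F+G)|_Z\ge1\bigr\},\\
\pb_4(X_0,X_1,Y_0,Y_1)&=\inf\left\{\|\{F,G\}\| :
\begin{array}{l}F|_{X_0}\le0,\ F|_{X_1}\ge1,\\ G|_{Y_0}\le0,\ G|_{Y_1}\ge1\end{array}\right\},
\end{align*}
where $X\cap Y\cap Z=\emptyset$ and $X_0\cap X_1=Y_0\cap Y_1=\emptyset$.
Invariants of this kind were attached to circle-valued maps on Lagrangian
submanifolds in \cite{EGM} and \cite{MO}. Ganor \cite{G} then proved that in
general only the union of the sets and a homotopy class of circle-valued maps matter.

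This note gives a short proof of his result, Theorem~\ref{t:main} below, and of the
three theorems that accompany it. All four are due to Ganor, and we keep his numbering.

\begin{thm}\label{t:34}
If $X_0,X_1,Y_0,Y_1\subset M$ are compact and $X_0\cap X_1=Y_0\cap Y_1=\emptyset$, then
\[\pb_4(X_0,X_1,Y_0,Y_1)=2\pb_3(X_0,Y_0,X_1\cup Y_1).\]
\end{thm}

The other statements concern tuples of any length $N\ge3$, indexed modulo $N$.

\begin{defn}
A tuple $(X_1,\dots,X_N)$ of compact subsets of $M$ is \emph{cyclic} if
$X_i\cap X_j=\emptyset$ for $j\ne i-1,i,i+1$ and, in case $N=3$, also
$X_1\cap X_2\cap X_3=\emptyset$.
\end{defn}

A \emph{domain} is a compact convex set $\Delta\subset\R^2$ of area $|\Delta|>0$
with smooth or polygonal boundary. A \emph{division} of $\partial\Delta$, or of the
circle $\T=\R/\Z$, is the list of closed arcs into which $N$ distinct points cut it,
in counterclockwise order. A \emph{marked domain} is a domain with a division
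$\gamma_1,\dots,\gamma_N$ of its boundary.

\begin{defn}
Given a cyclic tuple and a marked domain, a smooth map
$\Phi=(\Phi_1,\Phi_2)\colon M\to\Delta$ is \emph{admissible} if it is constant
outside a compact set and sends a neighborhood of each $X_i$ into $\gamma_i$. Put
\[\Pb_N(X_1,\dots,X_N)=\frac1{|\Delta|}\,\inf_{\Phi\text{ admissible}}\|\{\Phi_1,\Phi_2\}\|.\]
\end{defn}

In \cite{G} the area is fixed to be $1$. We shall recover the facts, proved there,
that the marked domain is irrelevant and that for $N\ge4$
\begin{equation}\label{e:merge}
\Pb_N(X_1,\dots,X_N)=\Pb_{N-1}(X_1,\dots,X_{N-2},X_{N-1}\cup X_N).
\end{equation}
A tuple can also be lengthened, at the price of a limit.

\begin{thm}\label{t:limit}
Let $(X_1,\dots,X_N)$ be cyclic. Let $K_1\supset K_2\supset\cdots$ be compact
neighborhoods of $X_1\cap X_N$ which miss $X_2,\dots,X_{N-1}$ and converge to
$X_1\cap X_N$ in the Hausdorff distance. Then
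\[\lim_{n\to\infty}\Pb_{N+1}\bigl(\overline{X_1\setminus K_n},X_2,\dots,X_{N-1},
\overline{X_N\setminus K_n},K_n\bigr)=\Pb_N(X_1,\dots,X_N).\]
\end{thm}

For compact $X\subset M$ we write $H^1(X;\Z)$ for the group of homotopy classes of
continuous maps $X\to\T$. (It is the first \v Cech cohomology group, but we do not
use this.) Let $\arg\colon\R^2\setminus\{0\}\to\T$ be the polar angle divided by
$2\pi$, and let $D$ be the closed disc of area $1$ centered at the origin.

\begin{defn}\label{d:PbX}
For $\alpha\in H^1(X;\Z)$, let $\Pb_X(\alpha)$ be the infimum of
$\|\{\Phi_1,\Phi_2\}\|$ over the smooth compactly supported maps $\Phi\colon M\to D$
that send a neighborhood of $X$ into $\partial D$ and satisfy $[\arg\Phi|_X]=\alpha$.
\end{defn}

If $X$ is the union of a cyclic tuple, call a continuous map $f\colon X\to\T$
\emph{adapted} to the tuple if $f(X_i)\subset I_i$ for all $i$, for some division
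$I_1,\dots,I_N$ of $\T$. Adapted maps exist and are all homotopic
(Lemma~\ref{l:class}). Their homotopy class is the \emph{class} of the tuple.
The main theorem reads as follows.

\begin{thm}\label{t:main}
For every cyclic tuple with union $X$ and class $\alpha$,
\[\Pb_N(X_1,\dots,X_N)=\Pb_X(\alpha).\]
\end{thm}

\begin{rem}
Ganor writes out the case $N=3$ and notes that the general case is similar. He
defines $\Pb_X$ with the ``unit ball'', which has to be read as the disc of area $1$.
The disc of radius $1$ would multiply $\Pb_X$ by $\pi$.
\end{rem}

\begin{thm}\label{t:sub}
If $X\subset M$ is compact, $\alpha\in H^1(X;\Z)$ and $k$ is a positive integer, then
$\Pb_X(k\alpha)\le k\Pb_X(\alpha)$.
\end{thm}

Our starting point is the following observation. Suppose that
$\Phi\colon M\to D\subset\mathbb C$ sends an open set $U$ into $\partial D$, and
let $h\in C_c^\infty(U)$ be real. Then $\Phi$ and $e^{2\pi ih}\Phi$ have the same
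Poisson bracket: both brackets vanish on $U$, and the maps agree off the support of
$h$. Since homotopic maps to a circle differ by a real function, no homotopy has to
be extended. It is enough to cut off a function. If moreover angles are measured by
swept area, the same operation can also change the target domain. The result is the
substitution
\[\Phi=r\,a(\theta)\quad\longmapsto\quad\Psi=\rho(r)\,b(\theta+h)\]
of Proposition~\ref{p:twist}, from which all four theorems follow.

The only earlier proof known to us is that of \cite{G}. It compares domains using
the Dacorogna--Moser theorem, Hamiltonian isotopies, and ``pseudoretracts'', which
for polygons are built edge by edge. It proves \eqref{e:merge} by a separate
perturbation argument. For Theorem~\ref{t:main} it extends a homotopy to a
neighborhood of $X$, makes the inclusion of a smaller neighborhood a cofibration
by the theorems of Sard and Whitehead, extends the homotopy again, and smooths it.
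None of these steps is needed here, nor is the equivalence between the different
definitions of $\pb_3$ and $\pb_4$ proved in \cite{BEP}. Besides calculus, we use
Urysohn's lemma, uniform approximation by smooth functions, and the fact that a
null-homotopic map to $\T$ lifts to $\R$.

Several ingredients are borrowed. Radial cutoffs with Jacobian at most
$1+\varepsilon$ come from \cite{BEP} and are used throughout \cite{G}. From \cite{G}
we also take the plan of altering a map only where such a cutoff kills its bracket,
the linear homotopy in Lemma~\ref{l:class}, and, for Theorem~\ref{t:sub}, the idea
of multiplying the angle by $k$ and collapsing a small central disc. Measuring
angles by swept area is the classical construction of action-angle coordinates.

\begin{rem}
Proposition~\ref{p:twist} multiplies the bracket pointwise by a nonnegative factor.
Also $\max\{\Phi_1,\Phi_2\}\ge0$ for all our maps, because $\Phi_1$ has a critical
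point. So the proofs apply unchanged to the one-sided invariants, such as $\pb_4^+$
of \cite{EP}, in which the maximum of the bracket replaces its norm.
\end{rem}

\section{Twisting in polar coordinates}

\subsection{Definitions and Setup}

\begin{lem}\label{l:class}
Let $(X_1,\dots,X_N)$ be cyclic with union $X$. For every division $I_1,\dots,I_N$ of
$\T$ there is a continuous $f\colon X\to\T$ with $f(X_i)\subset I_i$ for all $i$.
Any two adapted maps are homotopic.
\end{lem}

\begin{proof}
By Urysohn's lemma there are maps $X_i\to I_i$ sending the disjoint closed sets
$X_i\cap X_{i-1}$ and $X_i\cap X_{i+1}$ to the initial and final points of $I_i$.
They agree on overlaps and glue to give $f$.

Two divisions differ by a homeomorphism of $\T$ homotopic to the identity, so it
suffices to compare two maps adapted with the same division. Both send
$X_i\cap X_{i+1}$ to the point $I_i\cap I_{i+1}$. Hence the linear homotopies
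between them inside the arcs $I_i$ glue.
\end{proof}

\begin{defn}
Let $X\subset M$ be compact and $\alpha\in H^1(X;\Z)$. A smooth map
$\Phi\colon M\to\R^2$, constant outside a compact set, \emph{surrounds} a domain
$\Delta$ \emph{with class} $\alpha$ if
\[\Phi(X)\cap\Int\Delta=\emptyset\qquad\text{and}\qquad[\arg(\Phi-o)|_X]=\alpha\]
for one, and hence by convexity every, point $o\in\Int\Delta$. Let $P(X,\alpha)$ be
the infimum of $\|\{\Phi_1,\Phi_2\}\|/|\Delta|$ over all such pairs $(\Phi,\Delta)$.
\end{defn}

An admissible map $\Phi\colon M\to\Delta$ surrounds $\Delta$ with the class of the
tuple, because $\arg(\Phi-o)|_X$ is adapted.

\subsection{Two loops}

Recall that the radius vector of a plane curve $c$ sweeps out area at the rate
$\frac12\det(c,c')$.

\begin{lem}\label{l:loops}
Let $\Delta$ be a domain with $0\in\Int\Delta$.
\begin{enumerate}
\item[(a)] If $0<A<|\Delta|$, there is a smooth loop
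$a\colon\T\to\Int\Delta\setminus\{0\}$ such that $\det(a,a')=2A$ and $\arg a$ is an
orientation-preserving diffeomorphism of $\T$.
\item[(b)] If $B>|\Delta|$ and $(\gamma_i)$ is a division of $\partial\Delta$, there
are a division $(I_i)$ of $\T$, open sets $J_i\supset I_i$ and a smooth loop
$b\colon\T\to\R^2$ such that $b(J_i)\subset\gamma_i$ and $0\le\det(b,b')\le2B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Approximating the radial function of $\Delta$ from below and then scaling down,
we get a smooth polar graph in $\Int\Delta$ that encloses area $A$. Parametrize it
counterclockwise by swept area divided by $A$.

(b) Cut $\partial\Delta$ into smooth pieces at its corners and at the ends of the
$\gamma_i$. Their tangent lines miss the origin, by convexity. So each piece has a
smooth parametrization by swept area, $c\colon[0,S]\to\partial\Delta$ with
$\det(c,c')=2$. Allot to the pieces consecutive intervals of $\T$ of lengths
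$S/|\Delta|$. On each interval put $b=c\circ\tau$, where $\tau$ rises smoothly from
$0$ to $S$, is constant near both ends, and satisfies $0\le\tau'\le B$. This is
possible because the required mean slope is $|\Delta|<B$. Let $I_i$ be the union of
the intervals allotted to $\gamma_i$. As $b$ is constant near every junction, it is
smooth and sends a neighborhood of $I_i$ into $\gamma_i$.
\end{proof}

\subsection{The twist}

\begin{prop}\label{p:twist}
Fix a cyclic tuple with union $X$ and class $\alpha$, and let $\Phi$ surround
$\Delta$ with class $\alpha$. Let $\Delta'$ be a marked domain, $q\in\Delta'$ and
$C>|\Delta'|/|\Delta|$. Then there is an admissible map $\Psi\colon M\to\Delta'$,
equal to $q$ outside a compact set, such that
\[\{\Psi_1,\Psi_2\}=\lambda\,\{\Phi_1,\Phi_2\}\qquad
\text{for a function }\lambda\colon M\to[0,C].\]
\end{prop}

\begin{proof}
After translations, $0$ is interior to both domains. Choose $0<A<|\Delta|$,
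$B>|\Delta'|$ and $L>1$ with $L^2B/A\le C$. Lemma~\ref{l:loops} gives $a$ for
$\Delta$, and $b$, $I_i$, $J_i$ for $\Delta'$. On the open set $\{\Phi\ne0\}$ write
\[\Phi=r\,a(\theta),\]
with smooth functions $r>0$ and $\theta\in\T$, and extend $r$ continuously by zero
to $M$. Since $\Phi(X)$ misses $\Int\Delta$, we have $r>1$ on $X$. Since $\arg a$ is
homotopic to the identity, $[\theta|_X]=\alpha$.

\medskip\noindent\textbf{Step 1: the map.}
Take $f\colon X\to\T$ with $f(X_i)\subset I_i$, as in Lemma~\ref{l:class}. Then
$f-\theta|_X$ is null-homotopic, so it lifts to a continuous function $X\to\R$.
Approximate this function uniformly on $X$ by a smooth $h\colon M\to\R$, cut off so
as to have compact support in $\{r>1\}$. If the approximation is close enough, then
$(\theta+h)(X_i)\subset J_i$ for all $i$.

Let $\rho\colon[0,\infty)\to[0,1]$ be smooth, with $\rho=0$ near $0$, $\rho=1$ on
$[1,\infty)$ and $0\le\rho'\le L$. In particular $\rho(r)\le Lr$. Define
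\begin{equation}\label{e:twist}
\Psi=\rho(r)\,b(\theta+h),
\end{equation}
and $\Psi=0$ where $\Phi=0$. This map vanishes near $\{\Phi=0\}$, so it is smooth.
It takes values in the convex set $\Delta'$ and is constant outside a compact set.
It sends the neighborhood $\{r>1,\ \theta+h\in J_i\}$ of $X_i$ into $\gamma_i$.
Thus $\Psi$ is admissible.

\medskip\noindent\textbf{Step 2: its bracket.}
For a smooth plane curve $c=(c_1,c_2)$ and smooth functions $u,v$, the chain rule gives
\[\{u\,c_1(v),\,u\,c_2(v)\}=u\,\det(c,c')(v)\,\{u,v\}.\]
Hence on $\{\Phi\neq0\}$
\begin{align*}
\{\Phi_1,\Phi_2\}&=2Ar\,\{r,\theta\},\\
\{\Psi_1,\Psi_2\}&=\rho(r)\rho'(r)\,\det(b,b')(\theta+h)\,\bigl(\{r,\theta\}+\{r,h\}\bigr).
\end{align*}
The term $\{r,h\}$ drops out, because $\rho'(r)=0$ on the support of $h$.
So we may take
\[\lambda=\frac{\rho(r)}{r}\cdot\rho'(r)\cdot\frac{\det(b,b')(\theta+h)}{2A}
\in\Bigl[0,\frac{L^2B}{A}\Bigr],\]
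with $\lambda=0$ where $\Phi=0$.

\medskip\noindent\textbf{Step 3: the value at infinity.}
Let $\Psi$ equal $p\in\Delta'$ outside a compact set $K\supset X$. Take a smooth
compactly supported $\chi\colon M\to[0,1]$ equal to $1$ near $K$, and replace $\Psi$
by $q+\chi\,(\Psi-q)$. Nothing changes near $K$. Outside $K$ both maps take values in
the segment $[p,q]\subset\Delta'$, so both brackets vanish there.
\end{proof}

\begin{cor}\label{c:inf}
Fix a cyclic tuple with union $X$ and class $\alpha$, a marked domain $\Delta$ and a
point $q\in\Delta$. Suppose that a family $\mathcal G$ of maps $M\to\R^2$ satisfies:
\begin{enumerate}
\item[(i)] every member of $\mathcal G$ surrounds $\Delta$ with class $\alpha$;
\item[(ii)] $\mathcal G$ contains every admissible map that equals $q$ outside a
compact set.
\end{enumerate}
Then $\inf_{\Phi\in\mathcal G}\|\{\Phi_1,\Phi_2\}\|=|\Delta|\,P(X,\alpha)$.
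\end{cor}

\begin{proof}
The inequality $\ge$ follows from (i) and the definition of $P$. The inequality
$\le$ follows from (ii) and Proposition~\ref{p:twist}, applied to an arbitrary pair
in the definition of $P$, with the present $\Delta$ as the target.
\end{proof}

\section{The invariants $\Pb_N$}

\subsection{Independence of the marked domain}

Corollary~\ref{c:inf} applies to the family of all admissible maps. So for every
marked domain,
\begin{equation}\label{e:P}
\Pb_N(X_1,\dots,X_N)=P(X,\alpha).
\end{equation}
The right side depends only on the union and the class of the tuple.

\subsection{Proof of Theorem \ref{t:34}}

Let $N\ge4$. Merging the last two sets of a cyclic tuple gives a cyclic tuple with
the same union. It also has the same class, because an adapted map stays adapted
when we merge the last two arcs. Thus \eqref{e:P} gives \eqref{e:merge}.
Theorem~\ref{t:34} is the case $N=4$, in view of the next statement.

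\begin{prop}\label{p:classical}
For cyclic tuples $(X_1,X_2,X_3)$ and $(X_0,Y_0,X_1,Y_1)$,
\begin{align*}
\pb_3(X_1,X_2,X_3)&=\tfrac12\Pb_3(X_1,X_2,X_3),\\
\pb_4(X_0,X_1,Y_0,Y_1)&=\Pb_4(X_0,Y_0,X_1,Y_1).
\end{align*}
\end{prop}

\begin{proof}
Let $\Delta$ be the triangle $\{x,y\ge0,\ x+y\le1\}$, of area $\frac12$, or the
square $[0,1]^2$, respectively. Mark it by its sides $\gamma_i$, starting with the
left one. Let $H_i$ be the closed half-plane that contains $\gamma_i$ and misses
$\Int\Delta$. The family $\mathcal G$ that defines $\pb_3$ or $\pb_4$ consists of the
smooth compactly supported maps $\Phi=(F,G)$ sending the $i$-th set of the cyclic
tuple into $H_i$ for each $i$. It satisfies (ii) with $q=(0,0)$.

For (i), let $X$ be the union of the tuple, and use Lemma~\ref{l:class} to choose a
continuous $g\colon X\to\partial\Delta$ sending the $i$-th set into $\gamma_i$. The
linear homotopy from $\Phi|_X$ to $g$ keeps the $i$-th set in $H_i$, so it avoids
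$\Int\Delta$. Hence $\Phi$ surrounds $\Delta$ with the class of the tuple. Now apply
Corollary~\ref{c:inf} and \eqref{e:P}.
\end{proof}

\subsection{Proof of Theorem \ref{t:limit}}

Let $S_n$ be the $(N+1)$-tuple in the statement, and put
\[T_n=(X_1\cup K_n,X_2,\dots,X_{N-1},X_N\cup K_n).\]
Both tuples are cyclic, since $K_n$ misses $X_2,\dots,X_{N-1}$ and contains
$X_1\cap X_N$ in its interior. They have the same union. Merging the last two sets of
$S_n$ gives a tuple contained term by term in $T_n$, so a map adapted to $T_n$ is
adapted to it too. Hence $S_n$ and $T_n$ have the same class, and
$\Pb_{N+1}(S_n)=\Pb_N(T_n)$ by \eqref{e:P}.

Fix a marked domain. The families of maps admissible for $T_n$ increase with $n$.
Their union is the family of maps admissible for $(X_1,\dots,X_N)$, because every
neighborhood of $X_1\cap X_N$ contains $K_n$ for large $n$. So $\Pb_N(T_n)$ decreases
to $\Pb_N(X_1,\dots,X_N)$.\qed

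\section{The invariant $\Pb_X(\alpha)$}

\subsection{Proof of Theorem \ref{t:main}}

Mark $D$ in any way. The maps in Definition~\ref{d:PbX} surround $D$ with class
$\alpha$, and they include every compactly supported admissible map. So
Corollary~\ref{c:inf}, with $q=0$, gives $\Pb_X(\alpha)=P(X,\alpha)$. By \eqref{e:P}
this equals $\Pb_N(X_1,\dots,X_N)$.\qed

\subsection{Proof of Theorem \ref{t:sub}}

Pull back a division of $\T$ into three arcs by a map $X\to\T$ of class $k\alpha$.
This gives a cyclic triple with union $X$ and class $k\alpha$. Let $\Phi$ be as in
Definition~\ref{d:PbX} for the class $\alpha$. Repeat the proof of
Proposition~\ref{p:twist} for this triple, with $\Delta=\Delta'=D$, $q=0$ and $C>1$,
replacing \eqref{e:twist} by
\[\Psi=\rho(r)\,b(k\theta+h).\]
In Step~1 we now lift $f-k\theta|_X$, which is null-homotopic. In Step~2 the function
$\lambda$ gains a factor $k$. Step~3 is unchanged. We obtain a map $\Psi$ as in
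Definition~\ref{d:PbX} for the class $k\alpha$, with
$\|\{\Psi_1,\Psi_2\}\|\le kC\,\|\{\Phi_1,\Phi_2\}\|$. Let $C\to1$ and take the
infimum over $\Phi$.\qed

\end{document}
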